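\documentclass[12pt,a4paper,reqno]{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\QM}{\operatorname{QM}}

\title{On Quantifier Elimination for Free Semialgebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The projection theorem of real algebraic geometry fails in the non-commutative (= free) setting. Drescher, Netzer and Thom showed that variables can still be eliminated from a free matrix inequality if they occur linearly, are separated from the other variables, and have coefficients that span an indefinite subspace. In this paper we remove the last two assumptions. Every projection along linear variables is described exactly, on every Hilbert space, by an explicit family of inequalities with spectrahedral parameter sets. We show that the shape of this description cannot be simplified, and we determine all subspaces for which the original description is correct. For non-linear variables no such description exists in general. Here we prove a weaker elimination theorem, which disregards multiplicities but applies to every free semialgebraic set.
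\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

By the \emph{projection theorem}, an existential quantifier in front of a system of real polynomial inequalities can always be removed (see \cite{bcr}). One would like to do the same when the unknowns are matrices or operators, with an answer that does not depend on their size. This problem comes up in systems engineering, for example. There a polynomial inequality involves both the data of a system and some unknown matrices, and one asks for which data it is solvable. The unknowns often enter linearly, but they are usually multiplied by the data. We first fix the setup and then explain what is known.

Let $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$ be non-commuting Hermitian variables. A \emph{free matrix polynomial} of size $d$ is a finite sum $p=\sum_\omega P_\omega\otimes\omega$ over words $\omega$, with $P_\omega\in\M_d(\C)$. The Hermitian ones form the space $\M_d(\C\langle x,y\rangle)_h$. We evaluate them at tuples of bounded self-adjoint operators on a Hilbert space $\cH\neq 0$. We write $A>0$ if $A\geqslant\varepsilon$ for some $\varepsilon>0$, where scalars stand for multiples of the identity. Set
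$$W(p):=\{(T,S)\mid p(T,S)\geqslant 0\},\qquad O(p):=\{(T,S)\mid p(T,S)>0\},$$
where all Hilbert spaces are allowed. A \emph{free semialgebraic set} is a finite Boolean combination of such sets. Its \emph{projection} is its image under $(T,S)\mapsto T$. The $s\times s$ matrix tuples in a set $X$ form its \emph{level} $X_s$.

Direct sums of polynomials encode conjunctions, and equations are pairs of inequalities. For $V\in\M_{d,r}(\C)$ we put $p_V:=\sum_\omega V^*P_\omega V\otimes\omega$. The compression of an operator or a tuple $T$ to a closed subspace $E\neq0$ is denoted by $T_E$. If $E$ reduces $T$, we call $T_E$ a \emph{direct summand} of $T$.

Our starting point is the main theorem of Drescher, Netzer and Thom \cite[Theorem 3.2]{dnt}. Let $p\in\M_d(\C\langle x\rangle)_h$, and let $B_1,\ldots,B_m\in\M_d(\C)_h$ span an \emph{indefinite} real subspace, i.e.\ one without nonzero semidefinite elements. They prove that
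\begin{equation}\label{sep}
\exists S_1,\ldots,S_m\in\B(\cH)_h\colon\quad p(T)+\sum_iB_i\otimes S_i\geqslant0
\end{equation}
is equivalent to
\begin{equation}\label{test}
\begin{gathered}
\sum_jp_{V_j}(T)\geqslant0\quad\text{for all } r\leq\dim\cH \text{ and all } V_j\in\M_{d,r}(\C)\\
\text{with } \sum_jV_j^*B_iV_j=0\text{ for } i=1,\ldots,m.
\end{gathered}
\end{equation}
Here and below, $r$ is a positive integer and sums over $j$ are finite. They also have a version for strict inequalities with arbitrary $B_i$. They leave open whether indefiniteness is needed for non-strict inequalities, and they ask for a class of parametrised free sets that is stable under suitable projections.

Several other results are related. Helton and McCullough \cite{hm1} found a linear $p$ for which the projection of $O(p)$ is not a finite union of intersections of sets $O(q)$. Duality for projections of free spectrahedra is developed in \cite{hkm}. The elimination lemma of control theory \cite{ga} removes one unstructured matrix $S$ from $P+A^*SB+B^*S^*A>0$. Klep and Tressl \cite{kt} prove quantifier elimination with traces for each \emph{fixed} matrix size, and undecidability results for all sizes together. Klep, McCullough and \v Strekelj \cite{kms} describe partially convex hulls by an infinite hierarchy of relaxations.

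Our main result, Theorem \ref{main}, eliminates all variables that occur linearly, with no further assumption. The unknowns may be multiplied from both sides by polynomials in $x$. In the separated case it says that \eqref{sep} holds, for arbitrary $B_i$, if and only if the operators $\sum_jp_{V_j}(T)$ are uniformly bounded below under the constraints $\Vert\sum_jV_j^*B_iV_j\Vert\leq1$. Theorem \ref{class} determines exactly when \eqref{sep} and \eqref{test} are equivalent, and Corollary \ref{closed} provides a class of sets as asked for in \cite{dnt}. The counterexamples in the second section show that these results are sharp in several respects.

One would of course prefer the same theorem without linearity, but this is false already for one quadratic variable. In the fourth section we prove what remains true. Convexity in $y$ is the precise condition for a description by inequalities to exist under all additional linear constraints. For an arbitrary free semialgebraic set, the quantifiers can be eliminated if $S$ is allowed to lie in a larger $C^*$-algebra. These two results are weaker than Theorem \ref{main}, since they involve sums of squares of unbounded degree.

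\section{Counterexamples and Lower Bounds}

We begin with the question from \cite[Remark 3.6]{dnt}. Condition \eqref{test} is closed in $T$, whereas \eqref{sep} need not be. In infinite dimension the failure is more serious, and no purely universal description exists at all.

\begin{prop}\label{nouniv}
Let $X$ be the projection of $W(p)$, where
$$p=\begin{pmatrix}x_1&x_2\\x_2&y\end{pmatrix}.$$
Then $X_1$ is not closed. On the Hilbert space $\ell^2$, the set $X$ is not an intersection of free semialgebraic sets, no matter how many are used.
\end{prop}

\begin{proof}
We have $X_1=\{(a,b)\mid a>0\}\cup\{(0,0)\}$. Now let $T$ be the diagonal pair on $\ell^2$ with joint eigenvalues $t_k=(k^{-3},k^{-1})$, $k\geq1$. If $p(T,S)\geqslant0$, then the $k$-th diagonal entry of $S$ is at least $k$. So $T\notin X$. Replacing $t_k$ by $(0,0)$ for all $k>l$ gives a pair $T^{(l)}\in X$.

For any $q$, the condition $q(T)\geqslant0$ means that $q\geqslant 0$ at every point of the compact set $\{0,t_1,t_2,\ldots\}$. The condition $q(T^{(l)})\geqslant0$ means the same for $\{0,t_1,\ldots,t_l\}$. So the two conditions have the same truth value for large $l$, and this is also true with $>$ in place of $\geqslant$. Hence every free semialgebraic set containing all $T^{(l)}$ contains $T$.
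\end{proof}

The next two results concern the linear matrix polynomial
\begin{equation}\label{root}
p=\begin{pmatrix}x_1&y\\y&1\end{pmatrix}\oplus(y-x_2).
\end{equation}
The variable $y$ is separated and its coefficient is indefinite. We have $p(T,S)\geqslant0$ if and only if $S^2\leqslant T_1$ and $T_2\leqslant S$. Since the square root is operator monotone, the projections of $W(p)$ and $O(p)$ are
$$\{T\mid T_1\geqslant0,\ T_2\leqslant T_1^{1/2}\}\quad\text{and}\quad\{T\mid T_1>0,\ T_2<T_1^{1/2}\}.$$
Let $v=(1,\ldots,1)^t\in\C^s$. Recall that for a matrix $D>0$ and $t\in\R$, we have $tvv^*\leqslant D$ if and only if $t\langle D^{-1}v,v\rangle\leq1$, and likewise with strict inequalities.

\begin{thm}\label{degree}
Let $X$ be one of these two projections. If $X_s$ is a finite Boolean combination of sets $\{F\geq0\}$, with real polynomials $F$ on $\M_s(\C)_h^2$, then one of the $F$ has degree at least $2^s$.
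\end{thm}

\begin{proof}
Restrict the polynomials to the linear space of all pairs $(\operatorname{diag}(a),tvv^*)$ with $(a,t)\in\R^{s+1}$, and discard those that become zero. For $b_1,\ldots,b_s>0$, the point
$$a=(b_1^2,\ldots,b_s^2),\qquad t=\tau(b):=(b_1^{-1}+\cdots+b_s^{-1})^{-1}$$
is a boundary point of $X_s$ within this space. So the product of the remaining polynomials vanishes there. Since $\R(b)$ is a field, one of them satisfies $F(b_1^2,\ldots,b_s^2,\tau(b))=0$ in $\R(b)$. The nonzero polynomial $F(b_1^2,\ldots,b_s^2,t)\in\R(b)[t]$ is invariant under all sign changes of the $b_k$. It therefore has the $2^s$ distinct roots $(\pm b_1^{-1}\pm\cdots\pm b_s^{-1})^{-1}$.
\end{proof}

The same count of conjugates appears in the study of the $k$-ellipse \cite{nps}.

\begin{rem}\label{traces}
It is suggested in \cite{dnt} that traces, determinants or eigenvalue conditions could lead to a better notion of free semialgebraic set. For a fixed $q$, the coefficients of the characteristic polynomial of $q(T)$ have degree $O(s)$ in the entries of $T$. By Descartes' rule, their signs determine the rank and signature of $q(T)$. So by Theorem \ref{degree}, no single quantifier-free formula in inequalities, traces, determinants and ranks describes $X$ at all levels.

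Finitely many real quantifiers, as needed to speak about the largest eigenvalue, do not help either. Eliminating a fixed number of real variables turns degree $D$ into degree $D^{O(1)}$, regardless of the number of free variables \cite[Theorem 14.16]{bpr}. Thus the number of real parameters in a description of $X_s$ of this kind has to be unbounded as $s$ grows.
\end{rem}

\begin{prop}\label{allr}
Let $X$ be the projection of $W(p)$, with $p$ as in \eqref{root}. For every $s\geq2$ there is some $T\in\M_s(\C)_h^2\setminus X$ with $T_E\in X$ for all hyperplanes $E\subseteq\C^s$.
\end{prop}

\begin{proof}
Let $D=\operatorname{diag}(1,\ldots,s)$, $u=D^{-1}v$ and $t_0=\langle u,v\rangle^{-1}$. Then $D-t_0vv^*$ is positive semidefinite with kernel $\C u$. Fix a hyperplane $E$ and set $A=((D^2)_E)^{1/2}$. From $(D^2)_E\geqslant(D_E)^2$ we get $\Delta:=A-D_E\geqslant0$.

We claim that $\ker\Delta$ is invariant under $D$. If $\Delta\zeta=0$, then $\Vert D\zeta\Vert=\Vert A\zeta\Vert=\Vert D_E\zeta\Vert$. Thus $D\zeta\in E$ and $D\zeta=A\zeta$. It follows that
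$$A(D\zeta)=A^2\zeta=(D^2)_E\zeta=D_E(D\zeta),$$
which proves the claim. Since $u$ is cyclic for $D$, we obtain $u\notin\ker\Delta$. Hence
$$A-t_0(vv^*)_E=\Delta+(D-t_0vv^*)_E>0.$$
The set of hyperplanes is compact, so there is some $t>t_0$ with $t(vv^*)_E\leqslant((D^2)_E)^{1/2}$ for all $E$. Now take $T=(D^2,tvv^*)$.
\end{proof}

We close the section with two examples in which the projection depends on multiplicities. Note that Hermitian matrices with the same set of eigenvalues lie in the same sets $W(q)$ and $O(q)$.

\begin{ex}\label{mult}
(i) Let $X=\{T\mid\exists S\colon S^2=1,\ ST+TS=0\}$. Fix $\delta\in\mathbb N$ and an odd number $l>\delta$. Let $T$ and $T'$ have the eigenvalues $k-l/2$ for $k=0,\ldots,l$, with multiplicities $2^l$ and $2^l+(-1)^k\binom lk$, respectively. The multiplicities of $T$ are symmetric under $k\mapsto l-k$, and those of $T'$ are not. So $T\in X$ and $T'\notin X$.

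On the other hand, $\sum_k(-1)^k\binom lkf(k)=0$ for all polynomials $f$ of degree less than $l$. So $T$ and $T'$ have the same size, and $\tr q(T)=\tr q(T')$ whenever $\deg q\leq\delta$. Therefore $X$ has no description by free inequalities and traces of bounded degree, with any quantifiers over scalar parameters.

(ii) Let $\sigma_1,\sigma_3$ be the two real Pauli matrices. Consider the linear conditions
$$-x\leqslant y_1\leqslant x,\qquad -x\leqslant y_2\leqslant x,\qquad\tfrac32-\sigma_1\otimes y_1-\sigma_3\otimes y_2\not\geqslant0.$$
For $T=\operatorname{diag}(1,0,0)$ they have no solution, since $\Vert a\sigma_1+b\sigma_3\Vert\leq\sqrt2$ for $a,b\in[-1,1]$. For $T'=\operatorname{diag}(1,1,0)$ they are solved by $(\sigma_1\oplus0,\sigma_3\oplus0)$. So negations lead to the same problem, even for linear and separated variables.
\end{ex}

\section{Free Elimination of Linear Variables}

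We now turn to the positive results. A matrix polynomial is \emph{linear in $y$} if each of its words contains at most one of the letters $y_i$, counted with multiplicity. Fix distinct words $u_1,\ldots,u_N$ in $x$. For a block matrix $M=(M^{ab})_{a,b}\in\M_N(\M_d(\C))$ and $z\in\{1,y_1,\ldots,y_m\}$ we set
$$M[z]:=\sum_{a,b}M^{ab}\otimes u_a^*zu_b,\qquad M_V:=(V^*M^{ab}V)_{a,b}.$$
Then $M[z]_V=M_V[z]$. If the list of words is long enough, a Hermitian polynomial that is linear in $y$ has a unique representation
\begin{equation}\label{normal}
p=p_0+B_1[y_1]+\cdots+B_m[y_m]
\end{equation}
with $p_0\in\M_d(\C\langle x\rangle)_h$ and $B_i\in\M_{Nd}(\C)_h$. Separated variables are the case $N=1$, $u_1=1$.

Here is our main theorem.

\begin{thm}\label{main}
Let $p$ be as in \eqref{normal}. For any Hilbert space $\cH$, any $T\in\B(\cH)_h^n$ and any $c\geq0$, the following are equivalent:
\begin{itemize}
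\item[(i)] $\exists S_1,\ldots,S_m\in\B(\cH)_h$ such that $\Vert S_i\Vert\leq c$ and $p(T,S)\geqslant0$.
\item[(ii)] For all $r\leq\dim\cH$, all $V_j\in\M_{d,r}(\C)$ and all $R_i\in\M_{Nr}(\C)_h$ with
$$-R_i\leqslant\sum_j(B_i)_{V_j}\leqslant R_i\quad\text{for } i=1,\ldots,m,$$
we have
$$\sum_j(p_0)_{V_j}(T)+c\sum_iR_i[1](T)\geqslant0.$$
\end{itemize}
In particular, $T$ lies in the projection of $W(p)$ if and only if {\rm(ii)} holds for some $c$.
\end{thm}

A few comments are in order before the proof. The inequalities in (ii) have bounded degree and are read off directly from $p$. They depend on the $V_j$ only through the Choi matrix of the map $A\mapsto\sum_jV_j^*AV_j$, and they do so linearly. So $dr$ summands suffice, and for each $r$ the parameters form a spectrahedral cone. Strict inequalities are covered by passing to $p-\varepsilon$. Concave polynomials $\ell-h^*h$, with $\ell$ and $h$ linear in $y$, are covered by passing to $\left(\begin{smallmatrix}\ell&h^*\\h&1\end{smallmatrix}\right)$. So the theorem applies to Lyapunov and Riccati inequalities, in which the unknown is not separated. In the simplest such example, $p=xyx-1$, condition (ii) amounts to $cT^2\geqslant1$.

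The shape of the statement is forced by the previous section. The outer quantifier over $c$ is needed by Proposition \ref{nouniv}, an unbounded number of parameters by Remark \ref{traces}, and a restriction on the degree in $y$ by Example \ref{mult}.

The range of $r$ is optimal as well, in every finite dimension $s\geq2$ and for the single polynomial \eqref{root}. Indeed, take $T$ from the proof of Proposition \ref{allr}. Each $T_E$ satisfies (i) with $c=s$. The inequalities in (ii) have degree at most one here, and for $r<s$ each vector in $\C^r\otimes\C^s$ lies in $\C^r\otimes E$ for some hyperplane $E$. So $T$ satisfies (ii) for all $r<s$, although it is not in the projection.

The proof works for whole families of inequalities, and we give it in this generality.

\begin{defi}
A \emph{matrix cone} is a nonempty set $\cK$ of Hermitian matrix polynomials of bounded degree, such that $q_V+q'_{V'}\in\cK$ for all $q,q'\in\cK$ and all complex matrices $V,V'$ of suitable sizes. We set $W(\cK):=\bigcap_{q\in\cK}W(q)$.
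\end{defi}

A matrix cone is closed under direct sums. If all its elements are linear in $y$, we write them with one common list of words $u_a$ and define
$$\cK^{(c)}:=\Big\{q_0+c\sum_iR_i[1]\ \Big|\ q_0+\sum_iM_i[y_i]\in\cK,\ -R_i\leqslant M_i\leqslant R_i\Big\}.$$
This is a matrix cone in the variables $x$ alone.

\begin{prop}\label{cone}
Let $\cK$ be a matrix cone whose elements are linear in $y$. For $T\in\B(\cH)_h^n$ and $c\geq0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\exists S\in\B(\cH)_h^m$ such that $\Vert S_i\Vert\leq c$ and $(T,S)\in W(\cK)$.
\item[(ii)] $T\in W(\cK^{(c)})$.
\item[(iii)] $g(T)\geqslant0$ for all $g\in\cK^{(c)}$ of size at most $\dim\cH$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mathfrak B$ be the set of all $S\in\B(\cH)_h^m$ with $\Vert S_i\Vert\leq c$. It is convex, and compact in the weak operator topology. For $q=q_0+\sum_iM_i[y_i]\in\cK$ of size $r$ and $\xi\in\C^r\otimes\cH$, consider the continuous affine function
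$$\varphi_{q,\xi}\colon\mathfrak B\to\R,\qquad S\mapsto\langle q(T,S)\xi,\xi\rangle.$$
With $\eta:=\sum_be_b\otimes(1\otimes u_b(T))\xi\in\C^N\otimes\C^r\otimes\cH$ we have
\begin{align*}
\varphi_{q,\xi}(S)&=\langle q_0(T)\xi,\xi\rangle+\sum_i\langle(M_i\otimes S_i)\eta,\eta\rangle,\\
\langle R[1](T)\xi,\xi\rangle&=\langle(R\otimes1)\eta,\eta\rangle\qquad\text{for } R\in\M_{Nr}(\C).
\end{align*}
Applying Lemma \ref{dual} from the Appendix to each $i$ separately gives
\begin{equation}\label{minimax}
\max_{S\in\mathfrak B}\varphi_{q,\xi}(S)=\inf_{-R_i\leqslant M_i\leqslant R_i}\Big\langle\Big(q_0+c\sum_iR_i[1]\Big)(T)\,\xi,\xi\Big\rangle.
\end{equation}
If (i) holds, the left hand side is always nonnegative, which proves (ii). Clearly (ii) implies (iii).

Now assume (iii). We first show that each $\varphi_{q,\xi}$ is nonnegative at some point of $\mathfrak B$. If $r\leq\dim\cH$, this follows from \eqref{minimax}. If $r>s=\dim\cH$, we can write $\xi=(V\otimes1)\xi'$ with $V\in\M_{r,s}(\C)$ and $\xi'\in\C^s\otimes\cH$. Then $\varphi_{q,\xi}=\varphi_{q_V,\xi'}$, and we are back in the first case.

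The functions $\varphi_{q,\xi}$ form a convex cone, since $\xi$ can be rescaled and
$$\varphi_{q,\xi}+\varphi_{q',\xi'}=\varphi_{q\oplus q',\xi\oplus\xi'}.$$
Suppose that finitely many of them, $\varphi_1,\ldots,\varphi_k$, are nowhere simultaneously nonnegative. Then the compact convex set $(\varphi_1,\ldots,\varphi_k)(\mathfrak B)$ can be strictly separated from $\R^k_{\geq0}$. This gives $\lambda_l\geq0$ with $\sum_l\lambda_l\varphi_l<0$ on all of $\mathfrak B$, contradicting what we have just shown. So the closed sets $\{\varphi_{q,\xi}\geq0\}$ have the finite intersection property. By compactness they have a common point $S$, and this is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{cone} to the matrix cone $\cK$ of all sums $\sum_jp_{V_j}$, for which $W(\cK)=W(p)$.
\end{proof}

We can now make precise a term that was introduced informally in \cite{dnt}.

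\begin{defi}
A set $X$ is \emph{semialgebraically parametrised} if $X=\bigcup_{\gamma\in\Gamma}W(\cK_\gamma)$, where $\Gamma\subseteq\R^k$ is semialgebraic, the $\cK_\gamma$ are matrix cones with a common degree bound, and
$$\{(\gamma,q)\mid\gamma\in\Gamma,\ q\in\cK_\gamma\text{ has size } r\}$$
is semialgebraic for each $r$. It is \emph{linear in $y$} if the $\cK_\gamma$ can be chosen to consist of polynomials that are linear in $y$.
\end{defi}

At level $s$ only the elements of size at most $s$ matter, as in the proof above. So each level of such a set is semialgebraic.

\begin{cor}\label{closed}
The class of semialgebraically parametrised sets contains all $W(p)$ and $O(p)$. It is closed under finite unions, finite intersections, and projections along linear variables. In particular, it contains the projection of every finite union of finite intersections of sets $W(p)$ and $O(p)$ with all $p$ linear in $y$.
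\end{cor}

\begin{proof}
The sums $\sum_jp_{V_j}$ of size $r$ form a linear image of the cone of positive semidefinite matrices of size $dr$. This deals with $W(p)$, and similarly with $O(p)=\bigcup_{\varepsilon>0}W(p-\varepsilon)$. For unions, take the disjoint union of the parameter sets. For intersections, take their product and use $W(\cK)\cap W(\cK')=W(\cK+\cK')$, with sums formed in each size. These operations preserve linearity in $y$. Finally, by Proposition \ref{cone}, the projection of $\bigcup_\gamma W(\cK_\gamma)$ is $\bigcup_{\gamma,\,c\geq0}W(\cK_\gamma^{(c)})$. The new parameter sets are semialgebraic by the classical projection theorem.
\end{proof}

Complements cannot be added to this list, by Example \ref{mult}(ii). For separated variables the matrices $R_i$ can be normalised away.

\begin{cor}\label{separated}
Let $p\in\M_d(\C\langle x\rangle)_h$ and $B_1,\ldots,B_m\in\M_d(\C)_h$ be arbitrary. Then \eqref{sep} holds if and only if there is some $c\geq0$ such that
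$$\sum_jp_{V_j}(T)\geqslant-c$$
for all $r\leq\dim\cH$ and all $V_j\in\M_{d,r}(\C)$ with $\Vert\sum_jV_j^*B_iV_j\Vert\leq1$ for $i=1,\ldots,m$.
\end{cor}

\begin{proof}
For necessity, put $R_i=1$ in Theorem \ref{main}. For sufficiency, let $V_j$ and $R_i$ be as in Theorem \ref{main}(ii). Each $R_i$ is positive semidefinite, so $R:=\varepsilon+\sum_iR_i$ is invertible for $\varepsilon>0$, and the matrices $V_jR^{-1/2}$ satisfy the norm constraints. Apply the assumption to them and conjugate by $R^{1/2}$. This gives $\sum_jp_{V_j}(T)+cR\otimes1\geqslant0$. Letting $\varepsilon\to0$, we obtain Theorem \ref{main}(ii).
\end{proof}

It remains to find out when the constant $c$ can be dropped. Let $\cS=\operatorname{span}_\R\{B_1,\ldots,B_m\}$, and let $B_0\in\cS$ be positive semidefinite of maximal rank, possibly zero. Block matrices refer to the decomposition $\C^d=\ran B_0\oplus\ker B_0$.

\begin{thm}\label{class}
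The following are equivalent:
\begin{itemize}
\item[(i)] Conditions \eqref{sep} and \eqref{test} are equivalent for all $p$, $\cH$ and $T$.
\item[(ii)] The cone $\mathcal C=\{A\in\M_d(\C)_h\mid A\geqslant0\}+\cS$ is closed.
\item[(iii)] For every linear map $Y\colon\ker B_0\to\ran B_0$, the space $\cS$ contains a matrix of the form $\left(\begin{smallmatrix}*&Y\\Y^*&0\end{smallmatrix}\right)$.
\end{itemize}
\end{thm}

Condition (iii) is trivially true if $B_0$ is zero or invertible, and these are the cases settled in \cite{dnt}. The equivalence of (ii) and (iii) is a form of Pataki's closedness criterion \cite{pat}. What is new is that this criterion decides the question for all Hilbert spaces at once.

\begin{proof}[Proof of Theorem \ref{class}]
(i)$\Rightarrow$(ii): For $\cH=\C$ and constant $p$, condition \eqref{sep} says $p\in\mathcal C$, and \eqref{test} is a closed condition on $p$.

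(ii)$\Rightarrow$(iii): Let $\hat Y=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. For $\varepsilon>0$ and large $\lambda$ we have $\pm\hat Y+\varepsilon+\lambda B_0\geqslant0$. Since $\mathcal C$ is closed, we get $\hat Y=A+B$ and $-\hat Y=A'+B'$ with $A,A'\geqslant0$ and $B,B'\in\cS$. Then $B_0+A+A'\in\cS$, so $A$ vanishes on $\ker B_0$ by maximality of the rank. Hence $B=\hat Y-A$ has the required form.

(iii)$\Rightarrow$(i): It is clear that \eqref{sep} implies \eqref{test}, so assume \eqref{test}.

First let $\cS$ be indefinite. This is the case of \cite{dnt}, which we deduce from Corollary \ref{separated}. We may take the $B_i$ linearly independent. The convex cone $\{(\tr(B_iZ))_i\mid Z\geqslant0\}$ then has dual cone $\{0\}$, so it equals $\R^m$. Choose $Z_i^\pm\geqslant0$ with $\tr(B_kZ_i^\pm)=\pm\delta_{ik}$, and set $\kappa=\sum_i\tr(Z_i^++Z_i^-)$. Suppose all $M_i=\sum_jV_j^*B_iV_j$ have norm at most $1$, and let $M_i^\pm$ be their positive and negative parts. The map
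$$\Phi(A)=\sum_i\left(\tr(AZ_i^-)M_i^++\tr(AZ_i^+)M_i^-\right)$$
is completely positive, so $\Phi(A)=\sum_kU_k^*AU_k$ for some $U_k\in\M_{d,r}(\C)$. It satisfies $\Phi(B_i)=-M_i$ and $\Phi(1)\leqslant\kappa$. Applying \eqref{test} to the $V_j$ and $U_k$ together, we find
$$\sum_jp_{V_j}(T)\geqslant-\sum_kp_{U_k}(T)\geqslant-\kappa\Vert p(T)\Vert.$$
So \eqref{sep} holds by Corollary \ref{separated}.

In the general case, the lower right blocks of the elements of $\cS$ form an indefinite subspace. Indeed, let $B\in\cS$ have lower right block $B'\geqslant0$. By (iii) we may assume that $B$ is block diagonal. Then $B+\lambda B_0$ is positive semidefinite of rank $\operatorname{rk}B_0+\operatorname{rk}B'$ for large $\lambda$, so $B'=0$.

Now use \eqref{test} only for $V_j$ with range in $\ker B_0$. The indefinite case yields $S_i$ such that $A=p(T)+\sum_iB_i\otimes S_i$ has a positive semidefinite lower right block. (If $\ker B_0=0$, take $S_i=0$.) The upper right block of $A$ can be written as $\sum_kY_k\otimes S_k'$, with complex matrices $Y_k$ and self-adjoint $S_k'$. Choose $C_k\in\cS$ for $Y_k$ as in (iii). Then $A-\sum_kC_k\otimes S_k'$ is block diagonal, with the same lower right block as $A$. Adding a large multiple of $B_0\otimes1$ makes it positive semidefinite, and this proves \eqref{sep}.
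\end{proof}

\section{Free Elimination of Arbitrary Variables}

We finally drop linearity. The scalar matrices $V_j$ then have to be replaced by polynomial ones. For $c>0$ and a set $F$ of Hermitian matrix polynomials in $x$ and $y$, let $\QM_c(F)$ be the set of all sums
$$\sum_jV_j^*h_jV_j,\qquad h_j\in F\cup\{1\}\cup\{c^2-x_i^2\}_i\cup\{c^2-y_i^2\}_i,$$
where the $V_j$ are matrices over $\C\langle x,y\rangle$ of suitable sizes. Let $\cQ$ be the set of Hermitian matrix polynomials of degree at most two in $x$ alone. So $\cQ\cap\QM_c(F)$ consists of those consequences of $F$ in which $y$ and all higher terms cancel, much like an elimination ideal.

Inequalities pass to direct summands. The most they can describe is therefore the set of direct summands of a projection, and they always do so. This is essentially a dual form of the description of $\Gamma$-convex hulls in \cite{kms}. We include the short proof since we will use it again.

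\begin{prop}\label{summand}
Let $p\in\M_d(\C\langle x,y\rangle)_h$ and $T\in\B(\cH)_h^n$. The following are equivalent:
\begin{itemize}
\item[(i)] $T$ is a direct summand of a tuple in the projection of $W(p)$.
\item[(ii)] There is some $c>0$ such that $g(T)\geqslant0$ for all $g\in\cQ\cap\QM_c(p)$ of size at most $\dim\cH$.
\end{itemize}
\end{prop}

\begin{proof}
For (i)$\Rightarrow$(ii), let $c$ bound the norms of all operators involved. Conversely, (ii) implies $-1\notin\QM_c(p)$, so Lemma \ref{psatz} provides a tuple $(\hat T,\hat S)$. If $g\in\cQ$ and $g(\hat T)\geqslant0$, then $g+\varepsilon\in\QM_c(p)$ for all $\varepsilon>0$. So $g(T)\geqslant0$, provided that $g$ has size at most $\dim\cH$. By Lemma \ref{quad}, $T$ is a direct summand of $\pi(\hat T)$ for a representation $\pi$ of $C^*(\hat T,\hat S)$. Since $p(\pi(\hat T),\pi(\hat S))\geqslant0$, this is (i).
\end{proof}

Call $W(p)$ \emph{convex in $y$} if $(T,S)\in W(p)$ implies $(T_E,S_E)\in W(p)$ whenever $E$ reduces $T$. This holds if $p$ is linear in $y$.

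\begin{cor}\label{convex}
The following are equivalent:
\begin{itemize}
\item[(i)] $W(p)$ is convex in $y$.
\item[(ii)] For every $p'(x,z,y)$ that is linear in $y$, with any additional variables $z$, the projection of $W(p\oplus p')$ along $y$ is closed under direct summands.
\end{itemize}
In this case each of these projections is described exactly by the inequalities of Proposition \ref{summand}, applied to $p\oplus p'$.
\end{cor}

\begin{proof}
If (i) holds, then $W(p\oplus p')$ is convex in $y$, and (ii) follows by compressing $S$. For the converse, let $p'$ encode the equations $z_0y_iz_0=z_i$. Let $(T,S)\in W(p)$, and let $P$ be the orthogonal projection onto a subspace $E$ that reduces $T$. Then $(T,P,PSP)$ lies in the projection, and hence so does its direct summand $(T_E,1,S_E)$. The only possible value for $y$ there is $S_E$, so $(T_E,S_E)\in W(p)$.
\end{proof}

Without convexity, we can still eliminate $y$ if we allow implications between inequalities and disregard multiplicities. We have $q>0$ if and only if $q-\varepsilon\geqslant0$ for small $\varepsilon>0$. Likewise, $q\not\geqslant0$ if and only if $q+\varepsilon\not>0$ for small $\varepsilon>0$. So up to finite unions and one real parameter, every free semialgebraic set has the form
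$$Z=W(p)\setminus\left(O(q_1)\cup\cdots\cup O(q_l)\right).$$
Membership in $Z$ makes sense for self-adjoint tuples in any unital $C^*$-algebra.

\begin{thm}\label{general}
For any such $Z$ and any $T\in\B(\cH)_h^n$, the following are equivalent:
\begin{itemize}
\item[(i)] There is a $C^*$-algebra $\mathfrak A$, containing the unital $C^*$-algebra $C^*(T)$ and having the same unit, and some $S\in\mathfrak A_h^m$ with $(T,S)\in Z$.
\item[(ii)] There is some $c>0$ such that for all $f\in\cQ$ with $f(T)\geqslant0$ we have
\begin{align*}
g(T)&\geqslant0&&\text{for all } g\in\cQ\cap\QM_c(p,f),\\
q_k-\delta&\notin\QM_c(p,f)&&\text{for all } \delta>0\text{ and } k=1,\ldots,l.
\end{align*}
\end{itemize}
\end{thm}

Condition (ii) has only scalar quantifiers, and $T$ enters only through quadratic inequalities. Membership in $\QM_c(p,f)$ is a semialgebraic condition once the sizes and the degree of the multipliers are fixed.

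\begin{proof}[Proof of Theorem \ref{general}]
If (i) holds, let $c$ bound the norms of all $T_i$ and $S_i$. For $f(T)\geqslant0$, every element of $\QM_c(p,f)$ is positive semidefinite at $(T,S)$. This gives (ii).

Assume (ii) and let $F=\{p\}\cup\{f\in\cQ\mid f(T)\geqslant0\}$. By taking direct sums, we see that each element of $\QM_c(F)$ lies in $\QM_c(p,f)$ for a single $f\in\cQ$ with $f(T)\geqslant0$. In particular $-1\notin\QM_c(F)$. Let $(\hat T,\hat S)$ be the tuple from Lemma \ref{psatz}.

As in the proof of Proposition \ref{summand}, $g(\hat T)\geqslant0$ implies $g(T)\geqslant0$ for $g\in\cQ$. The reverse implication holds by the choice of $F$. Applying Lemma \ref{quad} in both directions, we obtain an isomorphism $C^*(T)\cong C^*(\hat T)$ with $T_i\mapsto\hat T_i$. Take $\mathfrak A=C^*(\hat T,\hat S)$. We have $p(\hat T,\hat S)\geqslant0$. If $q_k(\hat T,\hat S)>0$, then $q_k-\delta\in\QM_c(F)$ for small $\delta>0$, which (ii) excludes. So $(\hat T,\hat S)\in Z$.
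\end{proof}

When all multiplicities are infinite, this yields statements about ordinary projections.

\begin{cor}\label{ample}
{\rm(i)} Let $\dim\cH<\infty$. The tuple $T\otimes1$ on $\cH\otimes\ell^2$ lies in the projection of $Z$ if and only if $T$ satisfies Theorem \ref{general}{\rm(ii)}.

{\rm(ii)} Let $\cH$ be separable, and assume that $C^*(T)$ contains no nonzero compact operator. For any $p$, the tuple $T$ lies in the projection of $O(p)$ if and only if it satisfies Theorem \ref{general}{\rm(ii)} for $Z=W(p-\varepsilon)$ and some $\varepsilon>0$.
\end{cor}

\begin{proof}
Necessity follows directly from Theorem \ref{general}. For sufficiency, take $S$ as in Theorem \ref{general}(i). Let $\rho$ be the countably infinite multiple of a faithful unital representation of $C^*(T,S)$ on a separable Hilbert space. Then $(\rho(T),\rho(S))\in Z$.

In case (i), both $\rho(T)$ and $T\otimes1$ contain each irreducible representation of the finite dimensional algebra $C^*(T)$ with countably infinite multiplicity. So they are unitarily equivalent.

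In case (ii) we use Voiculescu's theorem \cite{voi}. It says that two faithful unital representations of a separable $C^*$-algebra on separable Hilbert spaces, with no nonzero compact operators in their ranges, are approximately unitarily equivalent. So there are unitaries $U_k$ with $U_k^*\rho(T_i)U_k\to T_i$ in norm. Since $p(\rho(T),\rho(S))\geqslant\varepsilon$, we get $p(T,U_k^*\rho(S)U_k)>0$ for large $k$.
\end{proof}

\begin{rem}
In contrast to Theorem \ref{main}, the degree of the multipliers in Proposition \ref{summand} cannot be bounded. Let $p$ encode
$$y_i^2=y_i,\qquad xy_i=y_ix,\qquad x=y_1+y_2+y_3+y_4.$$
A real number $\lambda$ satisfies Proposition \ref{summand}(i) if and only if $\lambda\cdot1$ is a sum of four orthogonal projections on some Hilbert space. These numbers form a countably infinite set \cite{krs}, whereas a degree bound would make the set semialgebraic.
\end{rem}

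\section{Appendix}

\begin{lem}\label{dual}
For $M\in\M_k(\C)_h$ and $\eta\in\C^k\otimes\cH$ we have
$$\max_{S=S^*,\ \Vert S\Vert\leq1}\langle(M\otimes S)\eta,\eta\rangle=\inf_{-R\leqslant M\leqslant R}\langle(R\otimes1)\eta,\eta\rangle.$$
\end{lem}

\begin{proof}
The inequality $\leq$ follows from
$$2(R\otimes1-M\otimes S)=(R+M)\otimes(1-S)+(R-M)\otimes(1+S)\geqslant0.$$
For the converse, write $\eta=\sum_ae_a\otimes\eta_a$, define $L\colon\C^k\to\cH$ by $Le_a=\eta_a$, and set $G=L^*L$. Then
$$\langle(M\otimes S)\eta,\eta\rangle=\tr(SLM^tL^*),\qquad\langle(R\otimes1)\eta,\eta\rangle=\tr(R^tG).$$
So the maximum is the trace norm $\Vert LM^tL^*\Vert_1$. By polar decomposition of $L$, it equals $\Vert G^{1/2}M^tG^{1/2}\Vert_1$. For $\varepsilon>0$ let $H=(G+\varepsilon)^{1/2}$, and define $R$ by
$$R^t=H^{-1}\,\vert HM^tH\vert\,H^{-1}.$$
Then $-R\leqslant M\leqslant R$ and $\tr(R^tG)\leq\tr(R^tH^2)=\Vert HM^tH\Vert_1$. The last number tends to $\Vert G^{1/2}M^tG^{1/2}\Vert_1$ as $\varepsilon\to0$.
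\end{proof}

The next lemma is a matrix version of the Positivstellensatz of Helton and McCullough \cite{hm2}, with the usual proof.

\begin{lem}\label{psatz}
Assume $-1\notin\QM_c(F)$. Then there is a tuple $(\hat T,\hat S)$ of bounded self-adjoint operators such that, for all Hermitian matrix polynomials $g$,
$$g(\hat T,\hat S)>0\quad\Rightarrow\quad g\in\QM_c(F)\quad\Rightarrow\quad g(\hat T,\hat S)\geqslant0.$$
\end{lem}

\begin{proof}
Let $g\notin\QM_c(F)$ be Hermitian of size $r$. Put $\mathcal A=\M_r(\C\langle x,y\rangle)$ and $\mathcal M=\mathcal A\cap\QM_c(F)$. The elements $a\in\mathcal A$ with $\lambda-a^*a\in\mathcal M$ for some $\lambda>0$ form a subalgebra. It contains the matrix units and the variables, so it equals $\mathcal A$. For Hermitian $a$ we get $\lambda+1\pm2a=(\lambda-a^2)+(1\pm a)^2\in\mathcal M$. Thus $1$ is an algebraic interior point of $\mathcal M$, and separation yields a Hermitian linear functional $\varphi$ on $\mathcal A$ with $\varphi(1)=1$, $\varphi(\mathcal M)\subseteq[0,\infty)$ and $\varphi(g)\leq0$.

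The GNS representation of $\varphi$ acts by bounded operators. Like every unital representation of $\mathcal A$, it is the evaluation at a tuple $(T_g,S_g)$ on some Hilbert space $\cH_g$. Let $\xi\in\C^r\otimes\cH_g$ be its cyclic vector. From $\varphi(g)\leq0$ we see $g(T_g,S_g)\not>0$. Now let $h\in\QM_c(F)$ have size $d$. For all $d\times r$ polynomial matrices $V$ we have $\varphi(V^*hV)\geq0$, and the vectors $V(T_g,S_g)\xi$ are dense in $\C^d\otimes\cH_g$. So $h(T_g,S_g)\geqslant0$. In particular, all operators in the tuple have norm at most $c$.

The direct sum of the $(T_g,S_g)$, over all Hermitian $g\notin\QM_c(F)$, has the desired properties.
\end{proof}

The last lemma is the standard multiplicative domain argument. See \cite{pau} for the results on completely positive maps that it uses.

\begin{lem}\label{quad}
Let $A$ be a self-adjoint $n$-tuple in a unital $C^*$-algebra $\mathfrak A$, and let $T\in\B(\cH)_h^n$. Assume that $g(A)\geqslant0$ implies $g(T)\geqslant0$ for all $g\in\cQ$ of size at most $\dim\cH$. Then $T$ is a direct summand of $\pi(A)$ for a unital representation $\pi$ of $\mathfrak A$. In particular, $A_i\mapsto T_i$ extends to a unital $*$-homomorphism $C^*(A)\to C^*(T)$.
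\end{lem}

\begin{proof}
The elements $g(A)$ with $g\in\C\langle x\rangle$ and $\deg g\leq2$ form an operator system. By assumption, $g(A)\mapsto g(T)$ is a well-defined unital map on it, and it is $r$-positive for all $r\leq\dim\cH$. It is therefore completely positive. By Arveson's extension theorem and Stinespring's dilation theorem, there is a unital representation $\pi$ of $\mathfrak A$ on a space containing $\cH$, with
$$\pi(A_i)_\cH=T_i\quad\text{and}\quad(\pi(A_i)^2)_\cH=T_i^2.$$
If $P$ is the orthogonal projection onto $\cH$, this gives $P\pi(A_i)(1-P)\pi(A_i)P=0$. Hence $\cH$ reduces each $\pi(A_i)$.
\end{proof}

\end{document}
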